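\documentclass[reqno,12pt,twoside]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\Large On a problem of Erd\H{o}s and Nathanson related to minimal subbases of asymptotic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $A$ be a set of nonnegative integers such that every large $n$ has at least $n^c$ pairwise disjoint representations as a sum of $h$ elements of $A$, where $c>0$. We prove that $A$ contains a minimal asymptotic basis of every order $k\ge k_0(h,c)$, in which each element is needed for a set of integers of positive lower density. It follows that every asymptotic basis of order $h$ with $A(x)\ll x^\theta$ for some $\theta<1/(h-1)$, and in particular every thin basis, contains minimal asymptotic bases of all large orders.

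\section{Introduction}
Write $\Nzero=\{0,1,2,\ldots\}$. If $A\subseteq\Nzero$, then $A(x)$ counts the elements of $A$ up to $x$, and $hA$ consists of the sums of $h$ elements of $A$, repetitions allowed. The set $A$ is an \emph{asymptotic basis of order $h$} when $\Nzero\setminus hA$ is finite. It is \emph{minimal} when, in addition,
\[
 E_a=hA\setminus h(A\setminus\{a\})
\]
is infinite for each $a\in A$.

Much is known about minimal bases that may be designed freely. Nathanson~\cite{N88} built thin ones with $E_a(x)\gg_aA(x)^{h-1}$. Chen~\cite{Chen1} obtained the same inequality with $A(x)\asymp x^\theta$ for any $\theta\in(1/h,1/(h-1)]$, and Chen and Yang~\cite{CY} prescribed the density. The stronger requirement that every $E_a$ have positive density appears in \cite[Problem 330]{Bloom}.

Far less is known about finding a minimal basis inside a \emph{given} basis. Nathanson~\cite{N74} showed that an asymptotic basis need not contain a minimal one of the same order. For $h=2$, Erd\H{o}s and Nathanson~\cite{EN79} proved that it does if every large $n$ has at least $C\log n$ unordered representations, where $C>1/\log(4/3)$. Larsen and Larsen~\cite{LL} showed that $\eps\log n$ representations are not enough. For higher orders, the criterion of Erd\H{o}s, Nathanson and Tetali~\cite{ENT} also requires an independence condition on the summands that represent different integers. Chen~\cite{Chen2} recently found a minimal basis of order $4$ among the squares. Behind these results lies the following question; see \cite{EN79,EN80,EN87} and \cite[Problem 870]{Bloom}.

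\medskip\noindent
{\bf Problem.} Which asymptotic bases contain a minimal asymptotic basis? For bases of order greater than $2$, is it enough that every large integer have many disjoint representations?
\medskip

We show that a power of $n$ is enough, if the order of the minimal basis is allowed to be larger. Let $h\ge2$ and $0<c\le1$. Call $A$ \emph{$(h,c)$-robust} if every large $n$ has at least $n^c$ representations as a sum of $h$ elements of $A$, no two of which have a summand in common.

\begin{theorem}\label{thm11}
There is an integer $k_0=k_0(h,c)\ll h^7/c^2$ with the following property. If $A$ is $(h,c)$-robust and $k\ge k_0$, then $A$ contains an asymptotic basis $B$ of order $k$ such that $kB\setminus k(B\setminus\{b\})$ has positive lower density for every $b\in B$. In particular, $B$ is minimal.
\end{theorem}

No independence, equidistribution or upper bound for the number of representations is assumed. For bases below the exponent $1/(h-1)$, no assumption on representations is needed at all.

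\begin{corollary}\label{cor12}
Let $A$ be any asymptotic basis of order $h\ge2$ with $A(x)\ll x^\theta$, where $\theta<1/(h-1)$. Then the conclusion of Theorem~\ref{thm11} holds for all $k$ that are large in terms of $h$ and $\theta$.
\end{corollary}

\begin{corollary}\label{cor13}
For each $d\ge1$, the conclusion of Theorem~\ref{thm11} holds for the $d$th powers and all large $k$. For all large $k$ there is also a set $B$ of odd primes such that $kB$ contains every large $n\equiv k\pmod2$, and $kB\setminus k(B\setminus\{b\})$ has positive lower density for every $b\in B$.
\end{corollary}

Theorem~\ref{thm11} rests on the following result, in which $\|\cdot\|$ is the distance to the nearest integer.

\begin{theorem}\label{thm14}
There is an integer $k_1=k_1(h,c)\ll h^7/c^2$ such that, for every $(h,c)$-robust set $A$, almost every real $\beta$ has the following property. Let $k\ge k_1$ and $\eps>0$. For every sufficiently large $n$ and all real $u_1,\ldots,u_k$ with $u_1+\cdots+u_k\equiv n\beta\pmod1$, there are $a_1,\ldots,a_k\in A$ with
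\begin{equation}\label{eq11}
 a_1+\cdots+a_k=n,\qquad \|a_i\beta-u_i\|<\eps\quad(1\le i\le k).
\end{equation}
\end{theorem}

The difficulty in Theorem~\ref{thm14} is that a partial sum of a representation may be almost determined by the total, as happens for bases defined by digits. Lemma~\ref{lem31} removes all such dependencies by adjoining boundedly many summands from smaller scales. A dependency that survived at every scale would produce too many ``carries'' to be compatible with Freiman's theorem. Lemma~\ref{lem33} then selects $B$ according to the values $a\beta\bmod1$. Selection by an irrational rotation was used for minimal bases in \cite{CY}, with a single arc. Here the arc is replaced by shrinking neighbourhoods of Cantor sets.

Our results do not address the case $k=h$, and we do not know whether every asymptotic basis contains a minimal asymptotic basis of some order.

\section{Lemmas}
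Put $\T=\mathbb R/\Z$ and $e(x)=e^{2\pi ix}$. All random variables take finitely many values. We write $p(U)=\max_u\PP(U=u)$, and $H(U)$ for the entropy of $U$. The sum of the entries of a vector $x$ is denoted by $\sigma(x)$. A vector is \emph{constant} if its entries are all equal.

Until the end of the proof of Theorem~\ref{thm14}, the set $A$ is $(h,c)$-robust. For a large integer $L$, choose an integer uniformly from $(L,2L]$, and then choose one of its disjoint representations uniformly. This gives a random vector $Z=(Z_1,\ldots,Z_h)$ with entries in $A\cap[0,2L]$ such that
\begin{equation}\label{eq21}
 \sigma(Z)\text{ is uniform on }(L,2L],\qquad p(Z_a)\le L^{-c}\quad(1\le a\le h).
\end{equation}

\begin{lemma}\label{lem21}
Let $K\ge3$, and let $S\subseteq\Z^2$ be a finite nonempty set in which $s_1-s_2=s_3-s_4$ has at least $|S|^3/K$ solutions. Then there are a number $d\ll(\log K)^7$ and a set $\Gamma=-\Gamma\subseteq\Z^2$ containing $0$ such that
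\[
 |t\Gamma|\le t^de^d|S|\qquad(t=1,2,\ldots),
\]
and some translate of $\Gamma$ contains at least $e^{-d}|S|$ elements of $S$.
\end{lemma}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV} gives $S'\subseteq S$ with $|S'|\ge K^{-O(1)}|S|$ and $|S'+S'|\le K^{O(1)}|S'|$. By Sanders' theorem \cite[Theorem 1.1]{Sanders}, the set $2S'-2S'$ contains a proper symmetric generalized arithmetic progression $\Gamma$ of dimension $d'\ll(\log K)^6$ with $|\Gamma|\ge\exp(-O((\log K)^7))|S'|$. Since $\Gamma$ is proper, $|t\Gamma|\le t^{d'}|\Gamma|$. The Pl\"unnecke--Ruzsa inequality gives $|\Gamma|\le|S'-\Gamma|\le K^{O(1)}|S'|$. The last assertion follows from
$\sum_{u\in S'-\Gamma}|S'\cap(u+\Gamma)|=|S'||\Gamma|$.
\end{proof}

For random variables $W$ and $V$, define
\[
 \kappa(W\mid V)=\sum_v\PP(V=v)\sum_w\PP(W=w\mid V=v)^2.
\]

\begin{lemma}\label{lem22}
\textup{(i)} We have $\kappa(W\mid V)\le\kappa(W\mid V,V')$.

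\textup{(ii)} If $U,U'$ are independent integer variables and $U+U'$ takes at most $R$ values, then $\kappa(U\mid U+U')\le R\,p(U)p(U')$.

\textup{(iii)} If $W$ is an integer variable, then $\int_0^1\EE\,|\EE(e(\beta W)\mid V)|^2\,d\beta=\kappa(W\mid V)$.
\end{lemma}

\begin{proof}
Part (i) is the convexity of the square, and (iii) is Parseval's identity. In (ii), we have $\PP(U=u,\,U+U'=v)\le p(U)p(U')$, so each $v$ contributes at most $p(U)p(U')$.
\end{proof}

The entries of $Z$ may determine one another. The next lemma replaces $Z$ by a vector whose entries can be changed one at a time.

\begin{lemma}\label{lem23}
There is an integer $j\ll h^3/c$ such that, for every large $L$, there is a random vector $X(L)\in(A\cap[0,2L])^j$ with the following properties.

\textup{(i)} $p(\sigma(X(L)))\le2/L$.

\textup{(ii)} For every $i\le j$, every set $\Omega$ of values of $X(L)$ has a subset of size at least $\PP(X(L)\in\Omega)L^{c/2}$ whose members differ only in the $i$th entry.
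\end{lemma}

\begin{proof}
Put $t_0=\lceil8h/c\rceil$ and $j=h(t_0h+1)$. Let $Y_t$ be a sum of $th$ independent variables, comprising $t$ copies of each $Z_a$. For large $L$ we have $H(Y_{t_0+1})\le\frac87\log L$. Hence there is a $t$ with $0\le t\le t_0$ and
\[
 H(Y_{t+1})-H(Y_t)\le\frac{c}{7h}\log L.
\]
Let $Y^{(1)},\ldots,Y^{(h)}$ be copies of $Y_t$, independent of each other and of $Z$. Put $S_a=Z_a+Y^{(a)}$ and $S=(S_1,\ldots,S_h)$. Then $H(S_a)\le H(Y_{t+1})$ and $H(S)\ge H(S\mid Z)=hH(Y_t)$. Let $f$ be the density of the law of $S$ with respect to the product of its marginals. We obtain
\[
 \EE\log f(S)=\sum_{a=1}^hH(S_a)-H(S)\le\frac c7\log L.
\]
The negative part of $\log f(S)$ has mean at most $\EE(1/f(S))\le1$. By Markov's inequality, $f(S)\le L^{c/3}$ with probability at least $1/2$.

Now take independent variables in $h$ groups, where the $a$th group has one copy of $Z_a$ and $t$ further copies of each of $Z_1,\ldots,Z_h$. Multiply their joint law by $f$, evaluated at the $h$ group sums. Under the new law, the group sums are distributed as $S$. By \eqref{eq21}, the total therefore takes each value with probability at most $1/L$. Condition on $f\le L^{c/3}$, and append independent copies of $Z_1$ until the length is $j$. The resulting vector $X(L)$ satisfies (i), and
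\[
 \PP(X(L)=x)\le2L^{c/3}\prod_{i=1}^j\nu_i(x_i),
\]
where each $\nu_i$ is a probability measure with $\nu_i(z)\le L^{-c}$ for all $z$. If every line in the $i$th coordinate direction contains at most $R$ points of $\Omega$, then $\PP(X(L)\in\Omega)\le2L^{c/3}RL^{-c}$. This proves (ii).
\end{proof}

The last lemma of this section is a continuous version of the digit construction of Raikov and St\"ohr.

\begin{lemma}\label{lem24}
Let $k\ge3$. Put $q_0=k$, and $q_i=k-1$ for $i\ge1$. There are compact sets $C_{i,l}\subseteq[0,1]$ $(i\ge0,\ 1\le l\le q_i)$ with the following properties.

\textup{(i)} $C_{i,1}+\cdots+C_{i,q_i}=[0,1]$ for every $i$.

\textup{(ii)} Let $(i_\nu,l_\nu)$ be a list of at most $k$ pairs, repetitions allowed, which for each $i$ omits one of $(i,1),\ldots,(i,q_i)$. Then the measure of the $\eps$-neighbourhood of $\sum_\nu\lambda_\nu C_{i_\nu,l_\nu}$ tends to $0$ with $\eps$, uniformly in the dilation factors $\lambda_\nu\in[0,1]$.
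\end{lemma}

\begin{proof}
Put $\delta_0=1$, and for $t\ge1$ put $\delta_t=2^{-(2k)^t}$ and $\mathcal D_t=\{0,\delta_t,2\delta_t,\ldots,\delta_{t-1}-\delta_t\}$. Choose distinct primes $p_i>k$, and surjections $o_i$ from the positive integers onto $\{1,\ldots,q_i\}$ with period $p_i$. Define
\[
 C_{i,l}=\Bigl\{\sum_{t:\,o_i(t)=l}d_t:\ d_t\in\mathcal D_t\Bigr\}.
\]
Then (i) follows from the mixed radix expansion. In (ii), the Chinese remainder theorem gives infinitely many $t\ge2$ with $o_{i_\nu}(t)\ne l_\nu$ for all $\nu$. For such $t$, each $C_{i_\nu,l_\nu}$ is covered by $1/\delta_{t-1}$ intervals of length $\delta_t$. The $\delta_t$-neighbourhood of the sum thus has measure at most $(k+2)\delta_t\delta_{t-1}^{-k}=(k+2)\delta_{t-1}^k$.
\end{proof}

\section{Main lemmas and proof of Theorem~\ref{thm11}}
Let $j$ be as in Lemma~\ref{lem23}, and put $J=j(2j+1)$.

\begin{lemma}\label{lem31}
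Fix $M\ge1$. For every large $N$ there is a random vector $T$ with at most $J$ entries, all in $A\cap[0,2N]$, such that $p(\sigma(T))\le(\log N)/N$ and
\begin{equation}\label{eq31}
 \kappa(m\cdot T\mid\sigma(T))\le(\log\log N)^{-2}
\end{equation}
for every nonconstant integer vector $m$ with entries in $[-M,M]$.
\end{lemma}

\begin{proof}
Suppose that the assertion fails for infinitely many $N$. Put
\[
 \ell=\log\log\log N,\qquad L_0=\lceil\exp\sqrt{\log N}\,\rceil.
\]
Write $F\lesssim G$ if $F\le\exp(\ell^C)G$ for all large $N$ under consideration, with $C$ independent of $N$. Thus $\log\log N\lesssim1$, whereas no positive power of $\log N$ is $\lesssim1$.

A \emph{system} consists of an infinite set $\mathcal N$ of integers for which the assertion fails, an integer $r\ge2$, and the following data for each $N\in\mathcal N$:
\begin{itemize}
\item integers $L_1=L_2=N$ and $L_3,\ldots,L_r\in[L_0,N]$;
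\item a set $\Omega$ of values of $X=(X(L_1),\ldots,X(L_r))$ with $\PP(X\in\Omega)\gtrsim1$, where the $r$ \emph{blocks} $X(L_i)$ are independent.
\end{itemize}
A \emph{subsystem} is a system obtained by shrinking $\mathcal N$ and $\Omega$. A vector $m\in\Q^{rj}$, independent of $N$, is \emph{rigid} if
\[
 \max_v\,\bigl|\{m\cdot x:x\in\Omega,\ \sigma(x)=v\}\bigr|\lesssim1.
\]
In that case $(\sigma(x),m\cdot x)$ takes $\lesssim N$ values on $\Omega$. The rigid vectors form a linear space $\Phi$ containing the constant vectors, and they remain rigid in every subsystem. Call a system \emph{saturated} if no subsystem has a larger space $\Phi$. Every system has a saturated subsystem, since $\dim\Phi\le rj$.

\smallskip
\emph{Step 1. No saturated system has both $r\le2j+1$ and $\dim\Phi=1$.}
Given such a system, let $T$ be $X$ conditioned on $X\in\Omega$. Then $p(\sigma(T))\lesssim1/N$. Hence some fixed nonconstant $m$ violates \eqref{eq31} for infinitely many $N\in\mathcal N$. The left side of \eqref{eq31} equals $\EE g(T)$, where
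\[
 g(x)=\PP(m\cdot T=m\cdot x\mid\sigma(T)=\sigma(x)).
\]
Therefore the $x\in\Omega$ with $g(x)\ge\frac12(\log\log N)^{-2}$ define a subsystem. In it, $m\cdot x$ takes at most $2(\log\log N)^2$ values for each value of $\sigma(x)$. So $m$ is rigid there, contrary to saturation.

\smallskip
\emph{Step 2. Adding a block.}
Take a saturated system with space $\Phi$, and integers $L=L(N)\in[L_0,N]$. Its \emph{extension} by $L$ is obtained by appending an independent block $X(L)$, on whose values no restriction is placed. Let a subsystem of the extension have set $\Omega'$ and space $\Phi'$. We claim that $(m,m')\mapsto m$ maps $\Phi'$ injectively into $\Phi$.

Let $\Omega''$ be the set of $x'$ with $\PP((X,x')\in\Omega')\ge\frac12\PP((X,X(L))\in\Omega')$. Then $\PP(X(L)\in\Omega'')\gtrsim1$. Fixing one $x'\in\Omega''$ for each $N$ gives a subsystem of the original system. If $(m,m')\in\Phi'$, then $m$ is rigid in that subsystem, so $m\in\Phi$. If $m'\ne0$, then $m'\cdot x'$ takes $\gtrsim L^{c/2}$ values on $\Omega''$, by Lemma~\ref{lem23}(ii). For each $x'\in\Omega''$, the sum $\sigma(x)+\sigma(x')$ takes $\gtrsim N$ values with $(x,x')\in\Omega'$, by Lemma~\ref{lem23}(i). This gives $\gtrsim NL^{c/2}$ pairs, so $(0,m')$ is not rigid. The claim follows.

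In Steps 3--6 we show that if $\dim\Phi\ge2$, then we can arrange that $\dim\Phi'<\dim\Phi$, with the new system saturated. Start from a saturated system with $r=2$, for which $\dim\Phi\le2j$. After at most $2j-1$ extensions we then contradict Step 1, and the lemma is proved.

So fix a saturated system and a nonconstant integer vector $m\in\Phi$. By the claim, it suffices to derive a contradiction from the following assumption:
\begin{equation}\label{eq32}
 \begin{gathered}
 \text{every extension of every subsystem has a subsystem}\\
 \text{in which some vector of the form }(m,m')\text{ is rigid.}
 \end{gathered}
\end{equation}

\smallskip
\emph{Step 3. A progression in the plane.}
Write $(\sigma(X),m\cdot X)=U+U'$, where $U$ is the contribution of the first block. The variables $U,U'$ are independent, and the first coordinate of each takes any value with probability at most $2/N$. Put $P=\{(\sigma(x),m\cdot x):x\in\Omega\}$, and choose $K\lesssim1$ with $|P|\le KN$ and $\PP(X\in\Omega)\ge1/K$. Let $S$ be the set of $u$ such that
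\[
 \PP(U=u)\ge\frac1{4K^2N},\qquad \PP(X\in\Omega\mid U=u)\ge\frac1{4K}.
\]
Conditioning on $U'$ shows that the $u$ violating the first inequality contribute at most $|P|/(4K^2N)\le1/(4K)$ to $\PP(X\in\Omega)$. Those violating the second also contribute at most $1/(4K)$. Hence $N\lesssim|S|\lesssim N$, and
\[
 \sum_{u'}\PP(U'=u')\,|(S+u')\cap P|\ge\frac N{4K}.
\]
Since $p(U')\le2/N$, the Cauchy--Schwarz inequality gives $\sum_{u'}|(S+u')\cap P|^2\gtrsim N^3$. This sum counts the solutions of $s-s'=z-z'$ with $s,s'\in S$ and $z,z'\in P$. Applying the same inequality again, we find $\gtrsim N^6/|P|^3\gtrsim|S|^3$ solutions of $s_1-s_2=s_3-s_4$ in $S$.

Let $\Gamma$ be given by Lemma~\ref{lem21}, so that a translate $u_0+\Gamma$ contains $\gtrsim N$ elements of $S$. Each $u\in S$ satisfies $\PP(X\in\Omega,\,U=u)\gtrsim1/N$. We may therefore pass to a subsystem in which $U\in u_0+\Gamma$ whenever $X\in\Omega$. The points of $\Gamma$ have $\gtrsim N$ different first coordinates, and $|(t+1)\Gamma|\lesssim N$ whenever $t\lesssim1$. Consequently,
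\begin{equation}\label{eq33}
 |\{w:(0,w)\in t\Gamma\}|\lesssim1\qquad\text{whenever }t\lesssim1.
\end{equation}

We also need a covering property.
\begin{quote}
$(*)$ Let $U''\in\Q^2$ be independent of $U$, and let $|P''|\lesssim N$. Suppose that with probability $\gtrsim1$ we have both $U\in u_0+\Gamma$ and $U+U''\in P''$. Then $U''$ lies in a single translate of $2\Gamma$ with probability $\gtrsim1$.
\end{quote}
Indeed, let the probability in the hypothesis be $\pi$. Since $p(U)\le2/N$, the values $u$ of $U''$ with $|(u+u_0+\Gamma)\cap P''|\ge\pi N/4$ have total probability at least $\pi/2$. A maximal family of such values with disjoint sets $u+\Gamma$ has $\lesssim1$ members. Every such value differs from a member of the family by an element of $2\Gamma$, which proves $(*)$.

Apply $(*)$ to $U'$. Now fix all blocks but one suitably, and use Lemma~\ref{lem23}(ii). For each $i\le rj$ we obtain a set of integers $\mathcal Z_i\subseteq[0,2N]$ with
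\begin{equation}\label{eq34}
 |\mathcal Z_i|\ge L_0^{c/3},\qquad (z-z')(1,m_i)\in4\Gamma\quad(z,z'\in\mathcal Z_i).
\end{equation}

\smallskip
\emph{Step 4. Uniformity in the scale.}
There is a constant $C$ with the following property. For every large $N\in\mathcal N$ and \emph{every} integer $L\in[L_0,N]$, there is $m(L)\in\Q^j$, with numerators and denominators bounded by $C$, and an event $\mathcal E\subseteq\{X\in\Omega\}$ for $(X,X(L))$, such that $\PP(\mathcal E)\ge\exp(-\ell^C)$ and
\[
 \bigl(\sigma(X)+\sigma(X(L)),\ m\cdot X+m(L)\cdot X(L)\bigr)
\]
takes at most $\exp(\ell^C)N$ values on $\mathcal E$. Otherwise we could choose $N_1<N_2<\cdots$ in $\mathcal N$ and scales $L(N_C)$ for which this fails with the constant $C$. The corresponding extension would contradict \eqref{eq32}.

From now on all estimates are uniform in $L$. Fix the blocks $X(L_2),\ldots,X(L_r)$ so that $\mathcal E$ has conditional probability $\gtrsim1$, and apply $(*)$ to
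\[
 U''=\bigl(\sigma(X(L)),\ m(L)\cdot X(L)\bigr).
\]
Take the values of $U''$ in the resulting translate of $2\Gamma$, and subtract one of them from all. We obtain a set $Q_L\subseteq4\Gamma$ of points with coordinates $O(L)$. By Lemma~\ref{lem23}(i), they have $\gtrsim L$ different first coordinates. Lemma~\ref{lem23}(ii) also gives sets of integers $\mathcal Z_{L,i}\subseteq[0,2L]$ $(i\le j)$ with
\begin{equation}\label{eq35}
 |\mathcal Z_{L,i}|\ge L^{c/3},\qquad (z-z')(1,m_i(L))\in4\Gamma\quad(z,z'\in\mathcal Z_{L,i}).
\end{equation}

\smallskip
\emph{Step 5. No vector $m(L)$ is constant.}
Suppose that $m(L)=(\lambda,\ldots,\lambda)$. Then $Q_L$ lies on the line of slope $\lambda$ through the origin. Let $\mathcal Z$ be a set of at least $L_0^{c/7}$ integers in an interval of length $2L$, and suppose that $(z-z')(1,\mu)\in4\Gamma$ for all $z,z'\in\mathcal Z$. We claim that $\mu=\lambda$. If not, then for fixed $z'$ the points
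\[
 q+(z-z')(1,\mu)\in8\Gamma\qquad(q\in Q_L,\ z\in\mathcal Z)
\]
are distinct. They number $\gtrsim L|\mathcal Z|$ and have $O(L)$ different first coordinates. So $\gtrsim|\mathcal Z|$ of them have the same first coordinate, contrary to \eqref{eq33}.

If $L\le L'\le\min\{N,L^{1+c/6}\}$, then some interval of length $2L$ contains at least $L^{c/6}/2$ elements of $\mathcal Z_{L',i}$. Hence $m(L')=(\lambda,\ldots,\lambda)$. Repeating this, we get $m(N)=(\lambda,\ldots,\lambda)$. The claim with $L=N$, together with \eqref{eq34}, now shows that $m$ is constant, which is false.

\smallskip
\emph{Step 6. Each scale produces a carry.}
We show that there is a $t\lesssim1$ such that, for every $L\in[L_0,N]$,
\begin{equation}\label{eq36}
 (0,w_L)\in t\Gamma\quad\text{for some }w_L\text{ with }L^{c/4}\le|w_L|\le L^2.
\end{equation}
By Step 5 and \eqref{eq35}, the set $4\Gamma$ contains two points $z(1,\mu)$ and $z'(1,\mu')$ with $L^{c/3}-1\le z,z'\le2L$, where $\mu,\mu'$ are different entries of $m(L)$. Let $\Xi$ consist of these two points and $Q_L$. Choose $\xi=(R,\lambda R)\in\Xi$ with $|R|$ maximal. Then $L\lesssim|R|\ll L$ and $|\lambda|\lesssim1$. Put $\varphi(v,w)=w-\lambda v$, and choose $\xi'\in\Xi$ with $\Delta=|\varphi(\xi')|$ maximal. Since $|\mu-\mu'|\ge C^{-2}$, we have $L^{c/4}\le\Delta\lesssim L$.

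For each integer $s\ge0$, choose an integer $n_s$ with $|n_s|\le3s$ such that the first coordinate of $3s\xi'-n_s\xi$ has absolute value at most $|R|$. Each set $Q_L+3s\xi'-n_s\xi$ has $\gtrsim L$ different first coordinates, all in $[-2|R|,2|R|]$. Hence, for some $s_0\lesssim1$, two of these sets with different $s\le s_0$ contain points with the same first coordinate. The difference of these points is a vector $(0,w)\in4(9s_0+2)\Gamma$. Since $\varphi(\xi)=0$ and $|\varphi|\le\Delta$ on $Q_L$,
\[
 \Delta\le|\varphi(0,w)|=|w|\le(3s_0+2)\Delta.
\]
This proves \eqref{eq36}.

Finally, put $g=\lceil12/c\rceil$, and apply \eqref{eq36} to those of $L_0,L_0^g,L_0^{g^2},\ldots$ that do not exceed $N$. Their number is $n\asymp\log\log N$. Each $|w_L|$ is more than twice the preceding one, so the $2^n$ subset sums of the vectors $(0,w_L)$ are distinct. They all lie in $nt\Gamma$, and $nt\lesssim1$. But $2^n$ exceeds a positive power of $\log N$. This contradicts \eqref{eq33}. Thus \eqref{eq32} is false, as required.
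\end{proof}

The sum $\sigma(T)$ may be confined to a sparse set. We now correct this. Fix a power of two $C_1\ge20hJ$.

\begin{lemma}\label{lem32}
Fix $M\ge1$, let $N$ be large, and put $L=C_1N$. There is a random vector $X$ with at least $2$ and at most $h(J+1)$ entries, all in $A$, such that
\[
 \PP(\sigma(X)=v)=1/L\qquad(v\in\Z,\ 1.1L<v\le2L),
\]
and $\kappa(m\cdot X\mid\sigma(X))\le(\log\log N)^{-2}$ for every nonconstant integer vector $m$ with entries in $[-M,M]$.
\end{lemma}

\begin{proof}
Take $Z$ as in \eqref{eq21}. Let $T^{(1)},\ldots,T^{(h)}$ be copies of the vector in Lemma~\ref{lem31}, independent of each other and of $Z$. Put $S_a=Z_a+\sigma(T^{(a)})$. Given $(S_1,\ldots,S_h)$, choose vectors $X^{(1)},\ldots,X^{(h)}$ independently, where $X^{(a)}$ has the law of $(Z_a,T^{(a)})$ conditioned only on the value of $S_a$. Let $X=(X^{(1)},\ldots,X^{(h)})$. Then $X^{(a)}$ has the same law as $(Z_a,T^{(a)})$, and given its sum it is independent of the other groups. The first assertion holds because $\sigma(X)-\sigma(Z)$ lies in $[0,L/10]$ and is independent of $Z$.

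Suppose that the part $m^{(a)}$ of $m$ belonging to some group is nonconstant. Conditioning on the other groups, we get from Lemma~\ref{lem22}(i) that
\[
 \kappa(m\cdot X\mid\sigma(X))\le\kappa\bigl(m^{(a)}\cdot(Z_a,T^{(a)})\mid S_a\bigr).
\]
If $m^{(a)}$ is nonconstant on the entries of $T^{(a)}$, we condition also on $Z_a$ and use \eqref{eq31}. Otherwise the right side equals $\kappa(Z_a\mid S_a)$, which is $O(N^{-c}\log N)$ by Lemma~\ref{lem22}(ii).

In the remaining case, $m\cdot X=\sum_a\lambda_aS_a$ with $\lambda_a\ne\lambda_b$ for some $a,b$. Conditioning on $Z$ and on all $T^{(i)}$ with $i\ne a,b$, we obtain
\[
 \kappa(m\cdot X\mid\sigma(X))\le\kappa\bigl(\sigma(T^{(a)})\mid\sigma(T^{(a)})+\sigma(T^{(b)})\bigr)\ll(\log N)^2/N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm14}]
Call $n$ \emph{$(k,\eps)$-flexible} if \eqref{eq11} is solvable for all $u_1,\ldots,u_k$ with sum $n\beta$ modulo $1$. It suffices to consider countably many $\eps$, so we fix $\eps$ and discard null sets of $\beta$ as needed. In particular, $\beta$ is irrational. By compactness there are $M$ and $\eta>0$ with the following property for $2\le r\le h(J+1)$. If the Fourier coefficients of a probability measure on $\T^{r-1}$ have modulus less than $\eta$ at all nonzero frequencies in $[-M,M]^{r-1}$, then its support is $(\eps/r)$-dense in the maximum norm.

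Apply Lemma~\ref{lem32} with $N=2^{2^t}$ and $L=C_1N$, and let $r$ be the length of $X$. Since $(\log\log N)^{-2}\ll t^{-2}$ is summable, Lemma~\ref{lem22}(iii) shows that for almost every $\beta$,
\[
 \sum_m\EE\,\bigl|\EE(e(\beta\,m\cdot X)\mid\sigma(X))\bigr|^2\longrightarrow0\qquad(t\to\infty).
\]
Here $m$ runs over the nonzero integer vectors in $[-M,M]^{r-1}\times\{0\}$. Hence all but $o(L)$ of the integers in $(1.1L,2L]$ are $(r,\eps)$-flexible.

Let $3L\le n\le3.5L$, and let $u_1+\cdots+u_{2r}\equiv n\beta$. There are $\gg\eps L$ integers $v\in[1.5L,1.8L]$ with $\|v\beta-u_1-\cdots-u_r\|<\eps$. For one of them, both $v$ and $n-v$ are $(r,\eps)$-flexible. Thus, for large $t$,
\begin{equation}\label{eq37}
 \text{every integer in }[3L,3.5L]\text{ is }(2r,2\eps)\text{-flexible}.
\end{equation}

To reach the other scales, let $L$ now be any large power of two. Cover $[0,L^{1+c/4}]$ by $O(L^{c/4})$ disjoint intervals of length $L/(8h)$. Call such an interval $I$ \emph{rich} if $|A\cap I|\ge L^{c/2}$. For each integer $m\ne0$,
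\[
 \int_0^1\sum_{I\text{ rich}}\Bigl|\frac1{|A\cap I|}\sum_{a\in A\cap I}e(ma\beta)\Bigr|^2d\beta\ll L^{-c/4},
\]
which is summable over $L$. So, for almost every $\beta$ and all large $L$, the points $a\beta$ with $a\in A\cap I$ are $(\eps/2)$-dense in $\T$ for every rich $I$.

Suppose that every integer in $[3L,3.5L]$ is $(k',\eps')$-flexible, where $\eps'\ge\eps$. We claim that
\begin{equation}\label{eq38}
 \text{every integer }n\in[5L,L^{1+c/4}]\text{ is }(k'+h,(h+1)\eps')\text{-flexible}.
\end{equation}
The integer $n-3.25L$ has at least $L^c$ disjoint representations, and only $O(L^{3c/4})$ elements of $A$ lie in intervals that are not rich. So in some representation all $h$ summands lie in rich intervals. Given $u_1,\ldots,u_{k'+h}$ with sum $n\beta$, replace the $i$th summand by an element $a_i\in A$ of the same interval with $\|a_i\beta-u_i\|<\eps$. Then $n'=n-a_1-\cdots-a_h$ lies in $[3L,3.5L]$, and $n'\beta$ is within $h\eps$ of the sum of the remaining $u_i$. This proves \eqref{eq38}.

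Start from \eqref{eq37} and apply \eqref{eq38} repeatedly, each time replacing $L$ by the largest power of two not exceeding $L^{1+c/5}$. After $O(1/c)$ steps we have covered $[5L,L^3]$, where $L=C_12^{2^t}$ is the initial scale, and consecutive ranges overlap by more than a factor $2$. Hence there is a $k_1=2h(J+1)+O(h/c)$ such that, for each large $n$ and some $k'\le k_1$, all integers in $[n/2,n]$ are $(k',O_{h,c}(\eps))$-flexible. If $k\ge k_1$, take the other $k-k'$ summands from a fixed finite set of elements $a\in A$ for which the points $a\beta$ are $\eps$-dense. Then every large $n$ is $(k,O_{h,c,k}(\eps))$-flexible. Since $J\ll h^6/c^2$, the theorem follows.
\end{proof}

\begin{lemma}\label{lem33}
Let $k\ge3$, let $A\subseteq\Nzero$, and let $\beta$ be irrational. Suppose that for each $\eps>0$, every large integer is both $(k-1,\eps)$-flexible and $(k,\eps)$-flexible. Then $A$ contains an asymptotic basis $B$ of order $k$ such that $kB\setminus k(B\setminus\{b\})$ has positive lower density for every $b\in B$.
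\end{lemma}

\begin{proof}
Take the sets $C_{i,l}$ of Lemma~\ref{lem24}, and let $D$ be the image in $\T$ of
\[
 C_{0,1}\cup\cdots\cup C_{0,k}\cup(C_{0,k-1}+C_{0,k}).
\]
Then $D$ is a compact null set, and every point of $\T$ is a sum of $k-1$ points of $D$. Choose $\gamma\in\T$ so that none of the \emph{labels} $y(a)=a\beta+\gamma$ $(a\in\Z)$ lies in $D$. If $n=a_1+\cdots+a_k$, then $\sum_iy(a_i)=n\beta+k\gamma$.

In the hypothesis we may require all summands to exceed any fixed number $M$. Indeed, a small random perturbation of the $u_i$ with sum zero puts each $u_i$ at distance more than $\eps'$ from $\{a\beta:0\le a\le M\}$ with positive probability, provided that $\eps'$ is small in terms of $\eps,k,M$. We then apply the hypothesis with $\eps'$.

\smallskip
\emph{Step 1. The construction.}
We shall choose numbers $1=\eps_0>\eps_1>\cdots>0$, integers $M_0<M_1<\cdots$, and elements $b_1,b_2,\ldots$ of $A$. Put $I_i=[\eps_{i+1},\eps_i]\subseteq\T$. The $i$th \emph{frame} will consist of the \emph{parts}
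\[
 K_{i,l}=x_{i,l}+(\eps_i-\eps_{i+1})C_{i,l}\subseteq\T\qquad(1\le l\le q_i),
\]
where the points $x_{i,l}$ are chosen so that
\begin{equation}\label{eq39}
 K_{0,1}+\cdots+K_{0,k}=I_0,\qquad y(b_i)+K_{i,1}+\cdots+K_{i,k-1}=I_i\quad(i\ge1).
\end{equation}
This prescribes only $\sum_lx_{i,l}$. We can take $x_{0,l}$ within $\eps_1$ of $0$, and $x_{i,l}$ within $\eps_i$ of $D$ for $i\ge1$. The parts are null sets, so after a generic perturbation with sum zero, no part contains a label. Note that
\begin{equation}\label{eq310}
 \text{every point of the $i$th frame is within }2\eps_{\max\{i,1\}}\text{ of }D.
\end{equation}

Let $B_0=\{M_0\}$, where $M_0$ is any element of $A$. For $s\ge1$, let $O_s$ be the $2\eps_s$-neighbourhood of the union of the frames $0,\ldots,s-1$, and put
\[
 B_s=\{a\in A:M_{s-1}<a\le M_{s+1},\ y(a)\in O_s\},\qquad B=\bigcup_{s\ge0}B_s.
\]
Write $F_s=B_0\cup\cdots\cup B_s$, with $F_s=B_0$ for $s<0$. Let $b_i$ be the least element of $F_{i-5}\setminus\{b_1,\ldots,b_{i-1}\}$, or $M_0$ if this set is empty. Then every element of $B$ occurs among the $b_i$.

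At the beginning of stage $s\ge1$, we know $\eps_0,\ldots,\eps_{s-1}$, the integers $M_0,\ldots,M_{s-1}$, the frames with index at most $s-2$, and hence the finite set $F_{s-2}$. We choose $\eps_s$ so small that the following hold.
\begin{enumerate}
\item[(a)] $\eps_s\le\eps_{s-1}/(100k)$.
\item[(b)] The labels of the elements of $F_{s-2}$ are more than $100\eps_s$ away from one another, from $D$, and from the frames with index at most $s-2$.
\item[(c)] Consider the sums of between $1$ and $k$ sets, each of which is a point of $y(F_{s-2})$ or a part of a frame with index at most $s+k$, such that no frame contributes all of its parts. Let $X_s$ be the open $10k\eps_s$-neighbourhood of the union of $D$ and all these sums. Then $X_s$ has measure at most $2^{-s}\eps_{s-1}/100$.
\end{enumerate}
Condition (c) involves frames that have not been placed yet. But there are only finitely many sums, and Lemma~\ref{lem24}(ii) is uniform under dilations and translations. So (c) holds for small $\eps_s$, whatever the later choices are.

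Next we place frame $s-1$. The arcs $I_0,\ldots,I_{s-1}$ cover $[\eps_s,1]$, and every other point of $\T$ is within $\eps_s$ of $I_0$. By \eqref{eq39} and the hypothesis, we can choose $M_s>M_{s-1}$ with the following properties.
\begin{enumerate}
\item[(d)] Every $n>M_s$ is a sum of $k$ elements of $\{a\in A:a>M_{s-1},\ y(a)\in O_s\}$, or a sum of $k-1$ such elements and one of $b_1,\ldots,b_{s-1}$.
\item[(e)] For $x\ge M_s$, the points $n\beta$ $(1\le n\le x)$ have discrepancy at most $\eps_s^2$ with respect to the arcs of $\T$.
\end{enumerate}
This completes stage $s$. By (d), every $n\in(M_s,M_{s+1}]$ lies in $kB$. So $kB$ contains every integer greater than $M_1$.

\smallskip
\emph{Step 2. Two properties of the labels.}
First,
\begin{equation}\label{eq311}
 \|y(a)-y(b_i)\|>90\eps_{\max\{i-1,1\}}\qquad(a\in B\setminus\{b_i\}).
\end{equation}
By \eqref{eq310}, all labels of $B\setminus B_0$ are within $4\eps_1$ of $D$. So (b) at stage $1$ proves \eqref{eq311} when $b_i\in B_0$. Otherwise $i\ge6$ and $b_i\in F_{i-5}$. For $a\in F_{i-3}$, use (b) at stage $i-1$. For $a\in B_t$ with $t\ge i-2$, the label $y(a)$ is within $2\eps_{i-2}$ of a frame with index at most $i-4$, or within $4\eps_{i-3}$ of $D$. In these cases use (b) at stages $i-2$ and $i-3$, respectively.

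Second, for $i\ge3$ let $Y_i$ be the open $3\eps_i$-neighbourhood of $y(B)-y(b_i)$. Each label of $B\setminus F_{i-2}$ is within $2\eps_{i-1}$ of a frame with index at most $i-2$, or within $4\eps_{i-1}$ of $D$. Hence $Y_i+y(b_i)\subseteq X_i\cup X_{i-1}$, and (c) gives
\begin{equation}\label{eq312}
 \operatorname{meas}(Y_i)\le3\cdot2^{-i}\eps_{i-2}/100.
\end{equation}

\smallskip
\emph{Step 3. The integers that need $b_\nu$.}
Fix $\nu\ge1$, and put $W=[\eps_\nu/3,2\eps_\nu/3]$. The distance from $W$ to each $I_i$ with $i\ne\nu$ is at least $\eps_\nu/4$. Let $s$ be large in terms of $\nu$, and define
\[
 W_s=W\setminus\Bigl(\bigcup_{t=s-k}^sX_t\ \cup\bigcup_{i=\nu+2}^sY_i\Bigr).
\]
We claim that
\begin{equation}\label{eq313}
 n\le M_{s+1},\quad n\beta+k\gamma\in W_s\quad\Longrightarrow\quad n\notin k(B\setminus\{b_\nu\}).
\end{equation}
Suppose that such an $n$ is a sum of $k$ elements of $B\setminus\{b_\nu\}$, and put $w=n\beta+k\gamma$. To each summand assign an index $t'$ such that it belongs to $B_{t'}$. Since $n\le M_{s+1}$, every index is at most $s+1$. There are only $k$ summands, so there is a $t\in[s-k,s]$ such that no index equals $t-1$. A summand with index $t'\le t-2$ lies in $F_{t-2}$. To a summand with index $t'\ge t$, assign a part $K_{i,l}$ with $i<t'$ that is within $2\eps_{t'}$ of its label. Here $i\le s\le t+k$.

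If no frame has all its parts assigned, then $w\in X_t$, which is excluded. If frame $0$ has all its parts assigned, then $w$ is within $2k\eps_t$ of $I_0$, which is impossible for large $s$. So some frame $i$ with $1\le i\le s$ has all its $k-1$ parts assigned. Let $a$ be the remaining summand. By \eqref{eq39},
\[
 w\text{ is within }2k\min\{\eps_t,\eps_{i+1}\}\text{ of }y(a)-y(b_i)+I_i.
\]
If $a=b_i$, then $i\ne\nu$ and $w$ is within $2k\eps_t$ of $I_i$, which is again impossible. Thus $a\ne b_i$, and $w$ is within $2\eps_i$ of $y(a)-y(b_i)$. If $i\ge\nu+2$, then $w\in Y_i$, which is excluded. If $i\le\nu+1$, then
\[
 \|y(a)-y(b_i)\|\le\eps_\nu+2\eps_i\le3\eps_{\max\{i-1,1\}},
\]
contrary to \eqref{eq311}. This proves \eqref{eq313}.

By (c) and \eqref{eq312}, the measure of $W_s$ is at least $\eps_\nu/4$. The sets removed from $W$ are unions of arcs of length at least $\eps_s$, so $W_s$ is a union of at most $2/\eps_s$ arcs. Let $M_s<x\le M_{s+1}$. By (e) and \eqref{eq313}, at least
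\[
 (\eps_\nu/4-2\eps_s)\lfloor x\rfloor-M_1
\]
integers up to $x$ lie in $kB\setminus k(B\setminus\{b_\nu\})$. This set therefore has lower density at least $\eps_\nu/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm11}]
Put $k_0=k_1+1$, and take an irrational $\beta$ supplied by Theorem~\ref{thm14}. For every $k\ge k_0$, the hypothesis of Lemma~\ref{lem33} holds, and that lemma gives $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor12}]
Put $c=(1-(h-1)\theta)/2$. Let $n$ be large, and let $S\subseteq A$ with $|S|\le2hn^c$. At most $|S|A(n)^{h-1}=o(n)$ integers up to $n$ have a representation of order $h$ that uses an element of $S$. Hence there is a $v$ such that both $v$ and $n-v$ lie in $h(A\setminus S)$. Choosing representations of $n$ one after another, with $S$ the set of summands already used, we see that $A$ is $(2h,c)$-robust. Now apply Theorem~\ref{thm11}.
\end{proof}

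\begin{proof}[Proof of Corollary~\ref{cor13}]
Let $r_h(n)$ be the number of ordered representations of $n$ as a sum of $h$ elements of $A$. A given element occurs in at most $h\max_{v\le n}r_{h-1}(v)$ of them. So a maximal family of disjoint representations has at least
\[
 \frac{r_h(n)}{h^2\max_{v\le n}r_{h-1}(v)}
\]
members. For the $d$th powers, the Hardy--Littlewood asymptotic formula gives $r_h(n)\asymp n^{h/d-1}$ for every large $h$. For $A=\{(p-1)/2:p\text{ an odd prime}\}$, Vinogradov's theorem gives $r_3(n)\gg n^2/(\log n)^3$, while $r_2(n)\le n+1$. See \cite[Chapters 2 and 3]{Vaughan} for both results. Thus both sets are robust, and Theorem~\ref{thm11} applies. In the second case we map the resulting basis back to the primes by $a\mapsto2a+1$.
\end{proof}

\end{document}
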